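\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gc}{\mathsf G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The deepest hole of long-range internal DLA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far internal DLA with $\alpha$-stable jumps on $\Z^d$ is from filling the ball, of radius $R$, predicted by a fractional obstacle problem. For $d>2\alpha$, the depth of the deepest vacant site is asymptotic to an explicit multiple of $(R^{2-\alpha}\log^2R)^{1/(2+\alpha)}$ and has Gumbel fluctuations. For $2\le d<2\alpha$, its exact order is $(R^{2-\alpha}\log R)^{1/(d+2-\alpha)}$. We assume that the Green's function of the walk differs from the Riesz kernel by a summable error. For power-law jumps this is automatic when $\alpha<1$, and is achieved by a nearest-neighbor calibration when $\alpha\ge1$.
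\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is internal diffusion limited aggregation (iDLA), the growth model of Meakin and Deutch \cite{MD} and Diaconis and Fulton \cite{DF}. Random walks leave the origin one at a time, and each settles at the first vacant site it visits.

For the simple random walk, Lawler, Bramson and Griffeath \cite{LBG} proved that the cluster is asymptotically a ball. Jerison, Levine and Sheffield \cite{JLS1,JLS2} and Asselah and Gaudilli\`ere \cite{AG1} showed that a cluster of radius $R$ deviates from the ball by $O(\log R)$ in the plane and by $O(\sqrt{\log R})$ for $d\ge3$. The second bound is sharp \cite{AG2}. Blach\`ere \cite{Bl} obtained a shape theorem and polynomial error bounds for walks with sufficiently many moments.

Much less is known for walks of infinite variance. The closest work is that of da Costa, Thacker and Wade \cite{CTW}. For $d=1$ and $1<\alpha<2$, they bound the inner radius of the cluster between two multiples of the number of particles. In \cite[Section 1.4]{CTW} they ask how the inner radius behaves for $\alpha\le1$ and in dimensions $d\ge2$, where they know of no quantitative result for stable walks.

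Our goal is to answer this at the level of fluctuations. We show that the inner error is a power of $R$, with exponent
\[
\frac{2-\alpha}{2+\min(\alpha,d-\alpha)}\qquad(d\ge2,\ d\ne2\alpha),
\]
and we find the logarithmic corrections. For $d>2\alpha$ we also find the constant and the limit law. We are not aware of any earlier result on these fluctuations.

The starting point is the work of Fr\'ometa and Jara \cite{FJ} on a long-range divisible sandpile. Following Levine and Peres \cite{LP}, they describe its odometer by an obstacle problem. Their key idea is to add to the jump law a nearest-neighbor term that cancels the second-order discretization error, which greatly improves the convergence of the Green's function. (See \cite{CJR} for related corrections in dimension one.) We use this calibration for untruncated walks. It lets us compute the odometer, a difference of two potentials of size $R^\alpha$, up to an additive error $o(1)$. This is the precision needed, because the probability of a hole is exponential in the odometer.

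The transition at $d=2\alpha$ has a simple explanation. At depth $s$, the odometer has order $R^{\alpha/2-1}s^{1+\alpha/2}$. A site can be missed by chance as long as this is $O(\log R)$. But particles also arrive from far away with Poissonian fluctuations. When $d<2\alpha$, these change the odometer by as much as $s^{\alpha-d/2}\sqrt{\log R}$, and this second effect wins.

\subsection{Notations and assumptions}

Fix $\alpha\in(0,2)$ and $d>\alpha$, and put $\beta=1-\alpha/2$. Write $B_r=\{|x|<r\}$, $\jp{x}=(1+|x|^2)^{1/2}$, and $f(A)=\sum_{y\in A}f(y)$. Constants $c,C$ are positive and may change from line to line.

Let $p$ be a symmetric probability on $\Z^d$, and set
\[
Lf(x)=\sum_yp(y)\big(f(x+y)-f(x)\big),\qquad \psi(\theta)=\sum_yp(y)(1-\cos\theta\cdot y).
\]
We assume that, for some $a>0$,
\begin{equation}\label{H1}
p(x)=(a+o(1))|x|^{-d-\alpha}\quad\text{as }|x|\to\infty .
\end{equation}
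Then $\psi(\theta)\sim\sigma|\theta|^\alpha$, where $\sigma=a\int(1-\cos y_1)|y|^{-d-\alpha}dy$, and the walk $X$ is transient. Let $G$ be its Green's function, so that $LG=-\delta_0$, and let $g=G(0)$. We call $p$ \emph{admissible} if moreover, for some $\kappa>0$ and all $x\ne0$,
\begin{equation}\label{H2}
|G(x)-\Gc(x)|\le C|x|^{-d-\kappa},\qquad
\Gc(x):=\frac{\Gamma(\frac{d-\alpha}2)\,|x|^{\alpha-d}}{\sigma2^\alpha\pi^{d/2}\Gamma(\frac\alpha2)} .
\end{equation}
In particular $G(x)\asymp\jp x^{\alpha-d}$ and $\sup_{x\ne0}G(x)<g$.

\begin{proposition}\label{calib}
The following laws are admissible.
\begin{itemize}
\item[(i)] For $\alpha<1$, every symmetric $p$ equal to $a|x|^{-d-\alpha}$ outside a finite set.
\item[(ii)] For every $\alpha$ and every large $r$, the calibrated law
\[
p(x)\propto k\one_{|x|=1}+|x|^{-d-\alpha}\one_{|x|\ge r},
\]
with a suitable $k=k(d,\alpha,r)>0$.
\item[(iii)] For every $\alpha$, the law with $\psi(\theta)=(1-\frac1d\sum_i\cos\theta_i)^{\alpha/2}$, which corresponds to the fractional power of the lattice Laplacian.
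\end{itemize}
\end{proposition}

From now on $p$ is admissible. The cluster is given by $A_0=\emptyset$ and $A_k=A_{k-1}\cup\{Y_k\}$, where $Y_k$ is the first position outside $A_{k-1}$ of an independent walk started at $0$. Sites outside $A_n$ are called \emph{holes}.

\subsection{Scaling procedure}

Define the radius $R=R_n$ and the \emph{inner error} $\Delta_n$ by
\[
n=mR^d,\quad m=\frac{\pi^{d/2}\Gamma(\frac\alpha2)}{\Gamma(\frac{d+\alpha}2)},\qquad \Delta_n=R-\min\{|x|:x\in\Z^d\setminus A_n\}.
\]
The exit law and the Green's function of $B_r$, for the stable process started at $0$, are \cite{BGR}
\begin{align*}
P_r(y)&=\pi^{-d/2-1}\Gamma(\tfrac d2)\sin(\tfrac{\pi\alpha}2)\,r^\alpha(|y|^2-r^2)^{-\alpha/2}|y|^{-d}\one_{|y|>r},\\
\Gc_r(x)&=\frac{\Gamma(\frac d2)\,|x|^{\alpha-d}}{\sigma2^\alpha\pi^{d/2}\Gamma(\frac\alpha2)^2}\int_0^{(r^2/|x|^2-1)_+}\frac{\tau^{\alpha/2-1}}{(1+\tau)^{d/2}}\,d\tau ,
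\end{align*}
and they satisfy $\Gc_r=\Gc-\Gc*P_r$. We set
\[
\nu=\int_0^RP_r\,d(mr^d),\qquad u=\int_0^R\Gc_r\,d(mr^d)=n\Gc-\Gc*\nu .
\]
We will see that $\nu\le1$, $u\ge0$ and $u(1-\nu)=0$. Thus $\nu$ and $u$ are the final density and the odometer of the continuum sandpile. The same obstacle problem appears in V\'azquez's fractional mesa problem \cite{Va}. The following constants describe them near $\partial B_R$:
\[
\Theta=\frac{2^\beta\Gamma(1+\frac d2)}{\Gamma(\frac{d+\alpha}2)},\quad b=\frac{\Theta}{\sigma\Gamma(2+\frac\alpha2)},\quad b'=\frac{\Theta}{\Gamma(2-\frac\alpha2)},\quad \ell=\Big(\frac{gR^\beta}b\Big)^{\frac2{2+\alpha}} .
\]

\subsection{Main results}

Let $\omega_d=2\pi^{d/2}/\Gamma(d/2)$ and
\[
\Xi_n=\frac{2\,\omega_d\,b'}{2+\alpha}\,e^{\beta\pi\cot(\pi\alpha/2)}\,R^{d-1-\beta}\ell^{1+\beta}.
\]
This is a constant multiple of $R^\zeta$, where $\zeta=d-1+\frac{(1-\alpha)(2-\alpha)}{2+\alpha}>0$.

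\begin{theorem}\label{gumbel}
Let $d>2\alpha$ and $\xi\in\R$, and define $s(\xi)$ by
\[
(s(\xi)/\ell)^{1+\alpha/2}=\log\Xi_n+\frac{2-2\alpha}{2+\alpha}\log\log\Xi_n+\xi .
\]
The number of holes in $B_{R-s(\xi)}$ converges in law to a Poisson variable of mean $e^{-\xi}$. In particular,
\[
\Pb(\Delta_n\le s(\xi))\to\exp(-e^{-\xi}),
\]
and $\Delta_n/\big(\ell(\zeta\log R)^{2/(2+\alpha)}\big)\to1$ in probability.
\end{theorem}

For the next statement, put
\[
s_n=\begin{cases}(R^{2-\alpha}\log^2R)^{1/(2+\alpha)}&\text{if }d\ge2\alpha,\\ (R^{2-\alpha}\log R)^{1/(d+2-\alpha)}&\text{if }d<2\alpha.\end{cases}
\]

\begin{theorem}\label{order}
There are constants $c,C>0$ with the following properties.
\begin{itemize}
\item[(a)] For every $d>\alpha$, almost surely $\Delta_n\le Cs_n$ for all large $n$.
\item[(b)] If $2\le d<2\alpha$, then $\Pb(\Delta_n\ge cs_n)\to1$.
\end{itemize}
\end{theorem}

Together these give the exact order of $\Delta_n$ for all $d\ge2$ and $\alpha\in(0,2)$, except for the two critical pairs $(d,\alpha)=(2,1)$ and $(3,3/2)$. At those pairs, and for $d=1$ with $1/2\le\alpha<1$, we prove only the upper bound. We do not treat the recurrent case $d=1\le\alpha$, nor walks that violate \eqref{H2}.

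\subsection{Organization of the paper}

The proof of Theorem \ref{gumbel} follows the scheme
\begin{align*}
\text{calibration}&\Rightarrow\text{sandpile potential up to }o(1)\\
&\Rightarrow\text{mean odometer up to }O(\sqrt{\log R})\\
&\Rightarrow\text{local law of the holes}\\
&\Rightarrow\text{mean odometer up to }o(1)\\
&\Rightarrow\text{Gumbel law}.
\end{align*}
Section \ref{S2} lists the deterministic estimates, and Section \ref{S3} contains two martingale lemmas. Section \ref{S4} proves Theorem \ref{order}(a). Sections \ref{S5} and \ref{S6} prove Theorem \ref{gumbel}, and Section \ref{S7} proves Theorem \ref{order}(b). The deterministic estimates, including Proposition \ref{calib}, are proved in Section \ref{S8}.

\section{Analytical estimates}\label{S2}

We use a smoothed signed distance to the sphere, $t(x)=R\,t_1(x/R)$. Here $t_1$ is a fixed smooth $1$-Lipschitz function, equal to $|x|-1$ for $|x|\ge1/2$ and at most $-1/2$ on $B_{1/2}$.

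\begin{lemma}\label{profile}
We have $\nu=1$ on $B_R$ and $u=0$ outside $B_R$. For $t=t(x)>0$ we have $1-\nu\asymp\min(1,t/R)^\beta$, and for $-R/2<t<0$ we have $u\asymp(|t|/\ell)^{1+\alpha/2}$. More precisely, for $|t|<R/2$,
\[
1-\nu=b'(t_+/R)^\beta\big(1+O(|t|/R)\big),\qquad u=g\,(t_-/\ell)^{1+\alpha/2}\big(1+O(|t|/R)\big).
\]
\end{lemma}

Let $\bar\nu(y)$ be the average of $\nu$ over the unit cube centered at $y\in\Z^d$. Define
\[
q_0=1-\bar\nu,\qquad v=nG-G*\bar\nu,\qquad\text{so that}\quad Lv=\bar\nu-n\delta_0 .
\]
The next lemma is where the summability in \eqref{H2} is used.

\begin{lemma}\label{potential}
There is $c_*\in\R$ such that $v=u-c_*\nu+o(1)$ uniformly on $\{|x|\ge R/2\}$. On $B_{R/2}$ we have $v\ge cR^\alpha$. In particular $v\ge c(t_-/\ell)^{1+\alpha/2}-C$ everywhere.
\end{lemma}

Our barriers are built from functions of one variable. Let $\Lc=-(-d^2/d\tau^2)^{\alpha/2}$. For $0\le\vartheta<\alpha$, we say that $F\in C^2(\R)$ has \emph{order} $\vartheta$ if
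\[
\jp\tau|F'(\tau)|+\jp\tau^2|F''(\tau)|+|F(\tau)-F(-\tau)|\le C\jp\tau^\vartheta .
\]

\begin{lemma}\label{transfer}
Let $F$ have order $\vartheta$ and let $1\le\rho\le R$. Let $t$ be either the signed distance above or an affine function with unit gradient. Put $\tau=t(x)/\rho$ and $f(x)=F(\tau)$.
\begin{itemize}
\item[(i)] We have $|Lf(x)|\le C\rho^{-\alpha}\jp\tau^{\vartheta-\alpha}$. Likewise $|L\jp{\cdot/\rho}^\vartheta(x)|\le C\rho^{-\alpha}\jp{x/\rho}^{\vartheta-\alpha}$.
\item[(ii)] As $\rho\to\infty$,
\[
Lf(x)=\rho^{-\alpha}\big(\sigma\Lc F(\tau)+o(1)\jp\tau^{\vartheta-\alpha}\big).
\]
This is uniform in $x$ in the affine case, and uniform on any set where $\rho+|t|=o(R)$ in the spherical case.
\end{itemize}
\end{lemma}

\begin{lemma}\label{barriers}
There are functions $F_1,F_2,F_3$ of order $0$, and for each $\vartheta\in(0,\alpha/2)$ a function $F_4$ of order $\vartheta$, with the following properties.
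\begin{itemize}
\item[(a)] $\Lc F_1=0$ on $(-\infty,1]$, and $F_1(\tau)=-\log|\tau|-\pi\cot(\frac{\pi\alpha}2)\one_{\tau<0}+o(1)$ as $|\tau|\to\infty$.
\item[(b)] $0\le F_2\le1$ and $F_2=0$ on $[3,\infty)$. For large $\rho\le R$ and the signed distance $t$, we have $L[F_2(t/\rho)]\le-c(\rho+|t|)^{-\alpha}$ on $\{t\le\rho\}$.
\item[(c)] $F_3\ge0$, $F_3\ge c$ on $[-1,1]$, $F_3\to0$ at infinity, and $\Lc F_3=0$ on $(-\infty,1]$.
\item[(d)] $0\le F_4\le C\jp\tau^\vartheta$, and $\Lc F_4\le-c\jp\tau^{\vartheta-\alpha}$ on $(-\infty,1]$.
\end{itemize}
\end{lemma}

Finally, since $R^\beta\asymp\ell^{1+\alpha/2}$ and $\alpha+\beta=1+\alpha/2$, for all $r>0$ we have
\begin{equation}\label{scale}
(r/R)^\beta\asymp(r/\ell)^{1+\alpha/2}\,r^{-\alpha}.
\end{equation}

\section{Martingale estimates}\label{S3}

For finite $K\subset\Z^d$, let $E_K=\{K\cap A_n=\emptyset\}$. The first lemma is a multiplicative form of the harmonic martingales of \cite{JLS1}. It is also close to the Laplace transform bounds of \cite{AG1}.

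\begin{lemma}\label{product}
Let $h:\Z^d\to[0,1]$ satisfy $Lh\ge0$ outside $K$. Then
\[
\E\Big[\one_{E_K}\prod_{y\in A_n}(1-h(y))\Big]\le(1-h(0))^n .
\]
Equality holds if $Lh=0$ outside $K$ and $h=1$ on $K$.
\end{lemma}

\begin{proof}
If $K\cap A_{k-1}=\emptyset$, then $h$ is a bounded submartingale along the $k$th walk until it settles. Hence the conditional mean of $\one_{Y_k\notin K}(1-h(Y_k))$ is at most $1-h(0)$. Under the additional hypotheses it equals $1-h(0)$. Now iterate over $k$.
\end{proof}

The second lemma rests on a one-site coupling, which is a form of the Abelian property of \cite{DF}.

\begin{lemma}\label{conc}
Let $f\in\ell^2(\Z^d)$ satisfy $f\ge0$ and $Lf\le0$. If $|\lambda|\,\|f\|_\infty\le1/2$, then
\[
\E\exp\big(\lambda(f(A_n)-\E f(A_n))\big)\le\exp(\lambda^2\|f\|_2^2).
\]
\end{lemma}

\begin{proof}
Let $\Psi_j(A)$ be the mean of $f(A')$, where $A'$ is obtained from $A$ by adding $j$ walkers. We claim that, for $y\notin A$,
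\[
0\le\Psi_j(A\cup\{y\})-\Psi_j(A)\le f(y).
\]
Use the same walks for both initial sets. After $i$ walkers, the clusters differ by a single site $y_i$. This site changes only when a walker settles at $y_i$ in the smaller cluster. That walker then continues from $y_i$ until it leaves the larger cluster, at $y_{i+1}$. Since $Lf\le0$, the sequence $f(y_i)$ is a nonnegative supermartingale, and the claim follows.

The martingale $\Psi_{n-k}(A_k)$ has increments $d_k-\E[d_k\mid\mathcal F_{k-1}]$, where
\[
d_k=\Psi_{n-k}(A_k)-\Psi_{n-k}(A_{k-1})\in[0,f(Y_k)].
\]
Since $e^{x-x^2}\le1+x$ for $x\ge-1/2$, the process $\exp(\lambda\Psi_{n-k}(A_k)-\lambda^2\sum_{i\le k}d_i^2)$ is a supermartingale. The sites $Y_k$ are distinct, so $\sum_kd_k^2\le\|f\|_2^2$.
\end{proof}

\section{Upper bound for the inner error}\label{S4}

Let $O=\{x\in\Z^d:|x|\le R-\sqrt d\}$. Denote its exit time by $\tau_O$, its Green's function by $G_O$, and the killed transition kernel by $p_j^O$.

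\begin{lemma}\label{ltwo}
Let $z\in O$, with $s=R-|z|$ large. Then $\|G_O(\cdot,z)\|_2^2$ is at most $C$ if $d>2\alpha$, at most $C\log s$ if $d=2\alpha$, and at most $Cs^{2\alpha-d}$ if $d<2\alpha$.
\end{lemma}

\begin{proof}
Take a unit vector $e$ with $e\cdot z=|z|$. Put $S_i=e\cdot(X_i-X_0)$ and $i_0=\lceil s^\alpha\rceil$. The stable limit theorem gives $\Pb(S_{i_0}<-s)\ge c$, uniformly in $e$. On $\{\tau_O>j\}$, the walk from $z$ satisfies $S_i\le s$ for all $i\le j$. Prepending a block of $i_0$ steps, we get
\[
c\,\Pb_z(\tau_O>j)\le\Pb\big(S_{ki_0}<0\text{ for }1\le k\le1+j/i_0\big)\le C(i_0/j)^{1/2}.
\]
The last step is Sparre Andersen's bound $Ck^{-1/2}$ for the probability that a symmetric walk stays negative for $k$ steps \cite[Chapter XII]{Fe}.

Since $|1-\psi(\theta)|\le1-c|\theta|^\alpha$ on $[-\pi,\pi]^d$, the $j$-step probabilities are at most $C\jp j^{-d/\alpha}$. Cutting a loop into three parts and using symmetry, we find
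\[
p^O_j(z,z)\le C\jp j^{-d/\alpha}\min(1,s^\alpha/\jp j).
\]
Insert this in $\|G_O(\cdot,z)\|_2^2=\sum_j(j+1)p_j^O(z,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}(a)]
Let $s=R-|z|\ge C_1s_n$ and $h=G_O(\cdot,z)/g$. We have $Lv=1-n\delta_0$ on $O$ and $v\le C$ outside $O$. Therefore
\[
g\big(nh(0)-h(O)\big)=v(z)-\E_zv(X_{\tau_O})\ge cR^{-\beta}s^{1+\alpha/2}.
\]
Apply Lemma \ref{product} to $\lambda h$ and $K=\{z\}$, where $0<\lambda\le1/2$. Bounding the product below by $\exp(-\lambda h(O)-\lambda^2\|h\|_2^2)$ gives
\[
\Pb(z\notin A_n)\le\exp\big(-c\lambda R^{-\beta}s^{1+\alpha/2}+\lambda^2\|h\|_2^2\big).
\]
Take $\lambda=1/2$ if $d\ge2\alpha$, and $\lambda=s^{d/2-\alpha}\sqrt{\log R}$ otherwise. By Lemma \ref{ltwo}, the second term in the exponent is at most $C\log R$. The first is at most $-cC_1\log R$ when $C_1\ge1$. For large $C_1$ the probability is thus at most $R^{-3d}$. Sum over $z$ and apply the Borel--Cantelli lemma.
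\end{proof}

\section{The probability of a hole}\label{S5}

In this section and the next, $d>2\alpha$, so that $G\in\ell^2$. Define
\[
q(x)=\Pb(x\notin A_n),\qquad\bar u=nG-G*(1-q),\qquad w=\bar u-v .
\]
The function $\bar u$ is the mean odometer. It is nonnegative because $G$ is superharmonic. Moreover $w=G*(q-q_0)$ vanishes at infinity, and
\begin{equation}\label{meaneq}
-Lw=q-q_0 .
\end{equation}
We will close this equation by expressing $q$ in terms of $\bar u$.

Let $K$ have at most $k$ points. In this section constants may depend on $k$. The probability of hitting $K$ is $h=\sum_{z\in K}e_K(z)G(\cdot-z)$, where $e_K(z)\in[0,1]$ is the escape probability. Put
\[
\bar u[K]=\sum_{z\in K}e_K(z)\bar u(z)=nh(0)-\E h(A_n),\qquad Z=h(A_n)-\E h(A_n).
\]
Note that $\bar u[\{z\}]=\bar u(z)/g$. With $\varphi(x)=-\log(1-x)-x$, the equality in Lemma \ref{product} reads
\begin{equation}\label{identity}
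\E\Big[\one_{E_K}\exp\Big(-Z-\sum_{y\in A_n}\varphi(h(y))\Big)\Big]=\exp\big(-\bar u[K]-n\varphi(h(0))\big).
\end{equation}
The set $\{h>1/2\}$ has bounded cardinality and $p$ has infinite support, so $h\le1-c$ outside $K$. Hence $\sum_{y\notin K}\varphi(h(y))\le C\|h\|_2^2\le C$. If $K\cap B_{R/2}=\emptyset$, then also $n\varphi(h(0))\le CR^{2\alpha-d}\to0$.

\begin{proposition}\label{crude}
We have $\Pb(E_K)\le C\exp(-\bar u[K]+C\sqrt{\bar u[K]})$. If $K\cap B_{R/2}=\emptyset$, then also $\Pb(E_K)\ge c\exp(-\bar u[K]-C\sqrt{\bar u[K]})$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{subg}
\E e^{\lambda Z}\le e^{C\lambda^2}\quad\text{for all }\lambda\in\R .
\end{equation}
For $|\lambda|\le1/2$ this is Lemma \ref{conc}. Otherwise apply that lemma to the superharmonic function $h\wedge\eps$, with $\eps=1/(2|\lambda|)$. The remainder satisfies $\sum_y(h(y)-\eps)_+\le C\eps^{-\alpha/(d-\alpha)}\le C|\lambda|$.

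By \eqref{subg}, for $j\ge0$,
\[
\Pb(E_K)\le e^j\E[\one_{E_K}e^{-Z}]+e^{-cj^2},\qquad \E[\one_{E_K}e^{-Z}]\le e^j\Pb(E_K)+Ce^{-cj^2}.
\]
Take $j=C(1+\sqrt{\bar u[K]})$ and use \eqref{identity}.
\end{proof}

For $1\le\rho\le R$, let $\Lambda_\rho=\log(R/\rho)+\log\jp{t/R}-\log\jp{t/\rho}$. This function vanishes at infinity, and it equals $\log(R/(\rho+|t|))+O(1)$ for $t\le R$. Lemma \ref{transfer} gives $|L\Lambda_\rho|\le C(\rho+|t|)^{-\alpha}$.

\begin{proposition}\label{first}
Uniformly on $\Z^d$, we have $w=g\beta\Lambda_\ell+O(\sqrt{\log R})$.
\end{proposition}

\begin{proof}
Let $\rho=M\ell$ and $W^\pm=g\beta\Lambda_\rho\pm C_0F_2(t/\rho)$. Choose $C_0$, independent of $M$, so that $\mp LW^\pm\ge(\rho+|t|)^{-\alpha}$ on $\{t\le\rho\}$. Then use \eqref{scale} to choose $M$ so that $|LW^\pm|\le q_0/2$ on $\{t\ge\rho\}$. Both $W^\pm$ vanish at infinity and equal $g\beta\Lambda_\ell+O(1)$.

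If $w-W^+$ is somewhere positive, it attains its maximum at some $x$. By \eqref{meaneq}, $q(x)\ge q_0(x)-LW^+(x)$. In particular $q(x)\ge R^{-C}$, so Proposition \ref{crude} gives
\[
w(x)\le g\log(1/q(x))-v(x)+C\sqrt{\log R}.
\]
If $t(x)\ge\rho$, then $q(x)\ge ce^{-\beta\Lambda_\rho(x)}$ and $v(x)\ge-C$. If $t(x)\le\rho$, then \eqref{scale} gives
\[
\log\frac1{q(x)}\le\alpha\log(\rho+|t|)=\beta\Lambda_\rho+\Big(1+\frac\alpha2\Big)\log\frac{\rho+|t|}\ell+O(1),
\]
and the last logarithm is absorbed by $v\ge c(t_-/\ell)^{1+\alpha/2}-C$. In both cases $\max(w-W^+)\le C\sqrt{\log R}$.

At a negative minimum $x$ of $w-W^-$ we have $0\le q(x)\le q_0(x)-LW^-(x)$. This forces $q_0(x)>0$, so $t(x)>-\sqrt d$ and $v(x)\le C$. It also gives $q(x)\le2q_0(x)\le Ce^{-\beta\Lambda_\rho(x)}$. The lower bound in Proposition \ref{crude} now yields $w(x)\ge g\beta\Lambda_\rho(x)-C\sqrt{\log R}$.
\end{proof}

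For fixed $H>0$, define
\[
\Omega=\{x\in\Z^d:|t(x)|\le\sqrt{\ell R}\},\qquad\Omega_H=\{x\in\Omega:u(x)\le H\log R\}.
\]
Put $\eps=(\log R)^{-a_1}$ and $D=(\log R)^{a_2}$. Fix $a_1$ so large that $\eps^{(d-2\alpha)/(d-\alpha)}\le(\log R)^{-5}$. Then fix $a_2$ so large that $D^{\alpha-d}=o(\eps)$. Finally, let
\[
C_*=\exp\Big(-1+\sum_{y\ne0}\varphi(G(y)/g)\Big).
\]

\begin{proposition}\label{local}
Fix $H$ and $k$. The following hold uniformly over sets $K\subset\Omega_H$ of $k$ points at mutual distances larger than $D$.
\begin{itemize}
\item[(a)] If $y\notin K$ is within distance $D$ of $K$, then $\Pb(E_{K\cup\{y\}})\le R^{-c}e^{-\bar u[K]}$.
\item[(b)] $\Pb(E_K)=(1+o(1))\prod_{z\in K}C_*e^{-\bar u(z)/g}$, and $\bar u[K]=\sum_{z\in K}\bar u(z)/g+o(1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $z\in\Omega_H$ and $|y-z|\le D$. Lemmas \ref{profile} and \ref{potential} and Proposition \ref{first} show that
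\[
\bar u(z)\asymp\log R,\qquad\bar u(y)=(1+o(1))\bar u(z).
\]
In particular $q(y)\le R^{-c}$. The weights $e_K$ solve $\sum_{z'\in K}G(z-z')e_K(z')=1$ for $z\in K$. Thus $e_K=1/g+O(D^{\alpha-d})$, which gives the second claim of (b).

(a) Let $z$ be a point of $K$ closest to $y$. All other points of $K$ are at distance at least $D/2$ from $y$. In $K\cup\{y\}$, the points $y$ and $z$ therefore have weight $1/(g+G(y-z))+o(1)$, and the others have weight $1/g+o(1)$. Hence
\[
\bar u[K\cup\{y\}]-\bar u[K]=\Big(\frac2{g+G(y-z)}-\frac1g\Big)\bar u(z)+o(\log R)\ge c\log R .
\]
Apply Proposition \ref{crude}.

(b) The set $V=\{h>\eps\}$ lies within distance $D$ of $K$. The function $f=h\wedge\eps$ satisfies $\|f\|_2^2\le C(\log R)^{-5}$. Let $\mathcal G$ be the event that
\[
V\setminus K\subset A_n\quad\text{and}\quad|f(A_n)-\E f(A_n)|\le(\log R)^{-1/2}.
\]
By Lemma \ref{conc} with $\lambda=\pm(\log R)^2$, the second condition fails with probability at most $C\exp(-(\log R)^{3/2})$. Together with (a), this gives
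\[
\Pb(E_K\setminus\mathcal G)\le R^{-c}e^{-\bar u[K]}.
\]
Now use H\"older's inequality with an exponent close to $1$, the bound \eqref{subg}, and $\bar u[K]\le C\log R$. We obtain $\E[\one_{E_K\setminus\mathcal G}e^{-Z}]=o(e^{-\bar u[K]})$.

On $E_K\cap\mathcal G$ we have
\[
Z=f(A_n)-\E f(A_n)-k(1-\eps)+\sum_{y\in V}(h(y)-\eps)q(y)=-k+o(1),
\]
and
\[
\sum_{y\in A_n}\varphi(h(y))=\sum_{y\notin K}\varphi(h(y))+O(\|f\|_2^2)=k(1+\log C_*)+o(1).
\]
The last equality holds because $h=G(\cdot-z)/g+o(1)$ at bounded distance from each $z\in K$, while $G\in\ell^2$ controls the tails uniformly. Substituting in \eqref{identity} proves (b).
\end{proof}

\section{Convergence of the deepest hole}\label{S6}

The constants $c_*$ and $C_*$ depend on the fine structure of the walk. They enter in the same way inside and outside the ball, and we now show that they cancel.

\begin{proposition}\label{sharp}
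Uniformly over $z$ with $s=R-|z|\in[cs_n,Cs_n]$,
\[
q(z)=(1+o(1))\,b'e^{\beta\pi\cot(\pi\alpha/2)}(s/R)^\beta\exp\big(-(s/\ell)^{1+\alpha/2}\big).
\]
\end{proposition}

\begin{proof}
Put $w^*=w-c_*-g\log C_*$. By Lemma \ref{potential} and Proposition \ref{local}, for every fixed $H$,
\begin{equation}\label{state}
w^*=-g\log q-u+o(1)\quad\text{on }\Omega_H .
\end{equation}
Fix $\delta\in(0,1)$, and choose $M'\ge1$ so that $g\beta|F_1(\tau)+\log\tau|\le\delta/4$ for $\tau\ge M'$. Let $\rho=M\ell$ and $\tau=t/\rho$, and define $W^\pm=W\pm W'$ by
\begin{align*}
W&=g\beta\big(\log(R/\rho)+\log\jp{t/R}+F_1(\tau)\big)-g\log b',\\
W'&=\delta(1+F_2(\tau))+C_0(\log M)F_3(\tau/M')+(\log R)^{-1/4}\log\jp\tau .
\end{align*}
We choose $C_0$ large, then $M$ large depending on $\delta$, and then let $R\to\infty$. We claim that $W^-\le w^*\le W^+$.

Outside $\Omega$ we have $W'\ge c(\log R)^{3/4}$, and $W=g\beta\Lambda_\rho+O(1)$ everywhere. So the claim holds outside $\Omega$ by Proposition \ref{first}. Inside $\Omega$, Lemmas \ref{transfer} and \ref{barriers} give
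\begin{equation}\label{in}
\mp LW^\pm\ge c\delta(\rho+|t|)^{-\alpha}\quad\text{if }t\le\rho .
\end{equation}
Indeed, apart from $\delta F_2$, every term contributes $o((\rho+|t|)^{-\alpha})$. If $t\ge\rho$, then $|LW^\pm|\le CC_0(\log M)t^{-\alpha}$, whereas $q_0\ge cM^{1+\alpha/2}t^{-\alpha}$ by \eqref{scale}. Hence, for $M$ large, in $\Omega$ we have
\begin{equation}\label{out}
\big|-g\log(q_0-LW^\pm)-W\big|\le W'-\delta/4\quad\text{if }t\ge\rho .
\end{equation}
To see this, note that the left side is at most $g\beta|F_1(\tau)+\log\tau|+\delta/4$. This is at most $\delta/2$ for $\tau\ge M'$. For $1\le\tau\le M'$ it is dominated by the term containing $F_3$.

\emph{Upper bound.} Suppose that $w^*-W^+$ has a positive maximum, attained at $x\in\Omega$. Then $q(x)\ge q_0(x)-LW^+(x)\ge R^{-C}$. Propositions \ref{crude} and \ref{first} imply that $x\in\Omega_H$ for some fixed $H$, so \eqref{state} applies. If $t(x)\ge\rho$, then \eqref{out} gives $w^*(x)<W^+(x)$, a contradiction. If $t(x)\le\rho$, then \eqref{in} and \eqref{scale} give, at $x$,
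\[
w^*-W^+\le g\Big(1+\frac\alpha2\Big)\log\frac{\rho+|t|}\ell-u+C_\delta-C_0(\log M)F_3(\tau/M').
\]
For $|t|\le\rho$ the right side is negative by the choice of $C_0$ and $M$. For $t\le-\rho$ it is negative because $u\ge c(|t|/\ell)^{1+\alpha/2}$ and $|t|/\ell\ge M$. This is again a contradiction.

\emph{Lower bound.} Suppose that $w^*-W^-$ has a negative minimum, attained at $x\in\Omega$. Then $q(x)\le q_0(x)-LW^-(x)$. By \eqref{in} we have $t(x)>-\sqrt d$, so $u(x)=o(1)$ and \eqref{state} applies. If $t(x)\ge\rho$, then \eqref{out} gives a contradiction. Otherwise $q(x)\le q_0(x)\le C(\rho/R)^\beta$, and so
\[
w^*(x)\ge g\beta\log(R/\rho)-C>W^-(x),
\]
thanks to the term containing $F_3$. This proves the claim.

At the point $z$ we have $\tau=-s/\rho\to-\infty$ and $|\tau|\le\log R$. Thus $W'(z)=2\delta+o(1)$, and
\[
W(z)=g\beta\big(\log(R/s)-\pi\cot(\pi\alpha/2)\big)-g\log b'+o(1).
\]
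Since $\delta$ is arbitrary, \eqref{state} and Lemma \ref{profile} conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gumbel}]
By Theorem \ref{order}(a), it suffices to count holes in
\[
\mathcal S=\{z:s(\xi)<R-|z|\le Cs_n\},
\]
with $C$ large. The expression in Proposition \ref{sharp} changes by a factor $1+o(1)$ across a unit cube. So we may replace sums by integrals, and the substitution $y=(s/\ell)^{1+\alpha/2}$ gives
\[
\sum_{z\in\mathcal S}q(z)=(1+o(1))\,\Xi_n\int_{(s(\xi)/\ell)^{1+\alpha/2}}^\infty y^{\frac{2-2\alpha}{2+\alpha}}e^{-y}\,dy\longrightarrow e^{-\xi}.
\]
Call a hole \emph{isolated} if there is no other hole within distance $D$. By Proposition \ref{local}(a), the expected number of nonisolated holes in $\mathcal S$ tends to zero.

By both parts of Proposition \ref{local}, the $k$th factorial moment of the number of isolated holes in $\mathcal S$ equals $(1+o(1))\sum\prod_{i}q(z_i)$. The sum runs over $k$-tuples in $\mathcal S$ with mutual distances larger than $D$. The remaining tuples have total weight at most $CD^d\max_{\mathcal S}q=o(1)$. The factorial moments therefore converge to $e^{-k\xi}$, which proves the Poisson limit.
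\end{proof}

\section{Lower bound in low dimensions}\label{S7}

Here we prove Theorem \ref{order}(b), so $2\le d<2\alpha$. We first create a local deficit of particles by a change of measure that is asymptotically undetectable. This is the second moment argument for mixtures familiar from signal detection \cite{IS}. We then find a hole by a pathwise maximum principle. A related pathwise comparison between particle and sandpile odometers is used for the parking model in \cite{BP}.

Let $\gamma=\alpha-d/2$, and fix $\vartheta\in(\gamma,\alpha/2)$. For a small constant $\delta>0$, put
\[
\rho=\delta s_n,\qquad U=\rho^\gamma\sqrt{\log R},\qquad\delta_0=\delta^{(d+2-\alpha)/2},
\]
so that $R^{-\beta}\rho^{1+\alpha/2}=\delta_0U$. The constants $c,C,c_i$ below do not depend on $\delta$. We show that $B_{R-\rho}$ contains a hole with probability tending to one.

\subsection{Change of measure}

Let $n_1=\lfloor(3/4)^dn\rfloor$ and $n_2=n-n_1$. Let $\mu$ be the exit law from $B_{R/2}$ of the walk started at $0$. By Theorem \ref{order}(a), the cluster $A_{n_1}$ covers $B_{R/2}\cap\Z^d$ with probability tending to one. We may therefore start the last $n_2$ walkers at independent points with law $\mu$.

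The mean exit time of $B_{R/2}$ has order $R^\alpha$. Decomposing according to the last jump, we get $\mu(y)\asymp R^{-d}$ for $3R/4\le|y|\le R$. Also, $G*\mu=G$ outside $B_{R/2}$.

Since $d\ge2$, we can choose $J\ge R^c$ lattice points $z_j$ within distance $\sqrt d$ of $\partial B_{R-3\rho}$, at mutual distances at least $\rho$. Let $Q_j=z_j+B_{c_1\rho}$. Here $c_1<1/2$ is so small that $G(z_j-y)\ge2G(x-y)$ whenever $y\in Q_j$ and $|x-z_j|\ge\rho$. Define
\[
\mu_j=\frac{(1-\eps\one_{Q_j})\,\mu}{1-\eps\mu(Q_j)},\qquad\eps=c_2\rho^{-d/2}\sqrt{\log R}.
\]
Let $\Pb_j$ be the law of the process with $\mu$ replaced by $\mu_j$.

The densities $l_j=d\mu_j/d\mu$ satisfy $\int l_il_j\,d\mu\le1$ for $i\ne j$, and $\int l_j^2\,d\mu\le1+2\eps^2\mu(Q_j)$. Hence the density of $J^{-1}\sum_j\Pb_j$ with respect to the untilted law has variance at most $J^{-1}\exp(C\eps^2\rho^d)$. This tends to zero if $c_2$ is small. It thus suffices to find the hole under $\Pb_j$, uniformly in $j$.

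Fix $j$ and write $z=z_j$. Let $T(x)$ be the total number of steps taken from $x$ by walkers that have not yet settled. Set
\[
\eta=\one_{A_n},\quad\mathfrak m=n_1\delta_{\{0\}}+n_2\mu_j,\quad N=T-G*(\mathfrak m-\eta),\quad\tilde w=G*(\bar\nu-\eta),
\]
where $\delta_{\{0\}}$ is the unit mass at the origin. Outside $B_{R/2}$ we have
\begin{equation}\label{decomp}
T=v+\tilde w-\mathcal D+N+o(U),\qquad\mathcal D:=\frac{\eps n_2\,G*(\mu\one_{Q_j})}{1-\eps\mu(Q_j)} .
\end{equation}
The error comes from the normalization of $\mu_j$, and is $O(\eps\rho^dR^{\alpha-d})=O(U(\rho/R)^{d-\alpha})$. Since $\eps\rho^\alpha=c_2U$, we also have
\begin{equation}\label{dip}
0\le\mathcal D\le CU,\qquad\mathcal D(z)-\mathcal D(x)\ge c_3U\quad\text{if }|x-z|\ge\rho .
\end{equation}

\subsection{Estimate of the noise}

\begin{lemma}\label{noise}
Let $\varrho\ge\max(|x-y|,\rho^{1/2})$ and $0<k\le4d\log(R+\varrho)$. With $\Pb_j$-probability at least $1-2e^{-k}$,
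\[
|N(x)-N(y)|\le C\sqrt k\,\varrho^\gamma+R^{-c_4}\big(T(x)+T(y)\big).
\]
\end{lemma}

\begin{proof}
Let $f=G(\cdot-x)-G(\cdot-y)$. Since $0<2\alpha-d<2$, Parseval's identity gives
\[
\|f\|_2^2\le C\int_{\R^d}\min(1,|\theta|^2\varrho^2)|\theta|^{-2\alpha}d\theta\le C\varrho^{2\gamma}.
\]
For $|\lambda|\le1/(2g)$, put $\chi=(1+\lambda f)/(1+\lambda(f+Lf))$. Along each walk, the process $(1+\lambda f(X_i))\prod_{i'<i}\chi(X_{i'})$ is a positive martingale. Stopping the walks one after another, we obtain
\[
\E_j\Big[\prod_{y'\in A_n}(1+\lambda f(y'))\prod_{y'}\chi(y')^{T(y')}\Big]\le\exp\Big(\lambda\sum_{y'}f(y')\mathfrak m(y')\Big).
\]
We have $\chi=1$ outside $\{x,y\}$. Also $\log\chi(x)=\lambda+O(\lambda^2)$ and $\log\chi(y)=-\lambda+O(\lambda^2)$. It follows that
\[
\E_j\exp\Big(\lambda(N(x)-N(y))-C\lambda^2\big(\varrho^{2\gamma}+T(x)+T(y)\big)\Big)\le1 .
\]
Take $\lambda=\pm\sqrt k\,\varrho^{-\gamma}$, whose modulus is bounded by a negative power of $R$, and use Markov's inequality.
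\end{proof}

\subsection{Construction of the hole}

\begin{proof}[Proof of Theorem \ref{order}(b)]
Let $\tilde t(x)=(x-z)\cdot z/|z|$, so that $B_{R+\rho}\subset\{\tilde t\le5\rho\}$. Consider the barrier
\[
\Phi(x)=c_5\delta_0U\Big(\jp{(x-z)/\rho}^\vartheta+C_0F_4\big(\tilde t(x)/(5\rho)\big)\Big)\asymp\delta_0U\jp{(x-z)/\rho}^\vartheta .
\]
By Lemmas \ref{transfer} and \ref{barriers}, for $C_0$ large we have $L\Phi<0$ on $\{\tilde t\le5\rho\}$. Everywhere, $|L\Phi|\le Cc_5\delta_0U\rho^{-\alpha}$. Outside $B_{R+\rho}$ we have $q_0\ge c(\rho/R)^\beta=c\delta_0U\rho^{-\alpha}$. So for $c_5$ small,
\begin{equation}\label{super}
L\Phi<q_0\quad\text{on }\Z^d .
\end{equation}

Let $\rho_\pm=\rho R^{\pm\delta_1}$, with $\delta_1>0$ small. Choose a set $\mathcal N$ of at most $CR^{2d\delta_1}$ lattice points of $z+B_{\rho_+}$, such that every lattice point of this ball is within distance $\rho_-$ of $\mathcal N$. Write
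\[
N^*(x,y)=|N(x)-N(y)|-R^{-c_4}(T(x)+T(y)).
\]
With probability tending to one, the following three bounds hold.
\begin{itemize}
\item[(i)] $N^*(z,x)\le\Phi(x)$ whenever $|x-z|\ge\rho_+$.
\item[(ii)] $N^*(y,x)\le o(U)$ whenever $y\in\mathcal N$ and $|x-y|\le\rho_-$.
\item[(iii)] $N^*(z,y)\le\Phi(x)$ whenever $y\in\mathcal N$ and $|x-y|\le\rho_-$.
\end{itemize}
Each follows from Lemma \ref{noise} and a union bound. For (i), take $\varrho=|x-z|$ and $k=4d\log(R+\varrho)$, and use $\vartheta>\gamma$. For (ii), take $\varrho=\rho_-$ and $k=4d\log R$. For (iii), take $\varrho=\rho+|y-z|$ and $k=c\delta_0^2\log R$. The union bound is then over $y\in\mathcal N$ only, and it succeeds if $\delta_1$ is small compared with $\delta_0^2$. We also require $\delta_1<c_4/2$.

Assume (i)--(iii), and suppose that $B_{R-\rho}$ contains no hole. Since $\tilde w$ is bounded, $\tilde w-\Phi$ attains its maximum at some $x$. By \eqref{super},
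\[
\eta(x)-\bar\nu(x)=L\tilde w(x)\le L\Phi(x)<1-\bar\nu(x).
\]
Thus $x$ is a hole. Consequently $T(x)=0$, $|x|\ge R-\rho$, and $|x-z|\ge\rho$. From \eqref{decomp}, the maximality of $x$, and $v(x)\ge-C$, we get for all $y\notin B_{R/2}$
\begin{equation}\label{contact}
T(y)\le v(y)+\mathcal D(x)-\mathcal D(y)+N(y)-N(x)+\Phi(y)-\Phi(x)+o(U).
\end{equation}
We claim that
\begin{equation}\label{Nzx}
N(z)-N(x)\le\Phi(x)+R^{-c_4}T(z)+o(U).
\end{equation}
If $|x-z|\ge\rho_+$, this is (i). Otherwise pick $y\in\mathcal N$ with $|x-y|\le\rho_-$. Then $v(y)\le CU$ and $\Phi(y)\le CUR^{\delta_1}$. By \eqref{contact} and (ii),
\[
T(y)\le CUR^{\delta_1}+R^{-c_4}T(y).
\]
Hence $R^{-c_4}T(y)=o(U)$, and adding (ii) and (iii) gives \eqref{Nzx}.

Finally, take $y=z$ in \eqref{contact}. By \eqref{dip}, \eqref{Nzx} and $v(z)+\Phi(z)\le C\delta_0U$,
\[
(1-R^{-c_4})\,T(z)\le(C\delta_0-c_3+o(1))\,U .
\]
For small $\delta$ the right side is negative, which is impossible. Therefore $B_{R-\rho}$ contains a hole.
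\end{proof}

\section{Proofs of analytical estimates}\label{S8}

We use two standard facts. First, let $f$ be compactly supported and smooth away from $0$, with $|D^jf(\theta)|\le C_j|\theta|^{\kappa-j}$ for all $j$ and some $\kappa>0$. Then a dyadic decomposition shows that its Fourier transform is $O(|x|^{-d-\kappa})$. Second, for either choice of $t$ in Lemma \ref{transfer} and all $h,\varrho\ge1$,
\begin{equation}\label{count}
\#\{y\in\Z^d:|y-x|\le\varrho,\ |t(y)|\le h\}\le Ch\varrho^{d-1}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{calib}]
Suppose that $p(x)=a|x|^{-d-\alpha}$ outside a finite set. Let $f$ be a smooth even function on $\R^d$ that equals $a|y|^{-d-\alpha}$ for large $|y|$ and vanishes near $0$. Then $\hat f(0)-\hat f(\theta)-\sigma|\theta|^\alpha$ is smooth on $\R^d$. Moreover $\hat f$ and all its derivatives decay rapidly at infinity.

By Poisson summation, $\psi$ is smooth on the torus away from $0$, where it is also positive. Near $0$ we have
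\[
\psi=\sigma|\theta|^\alpha+\Psi,
\]
with $\Psi$ smooth, even, and $\Psi(0)=0$. The $j$th derivatives of $1/\psi-1/(\sigma|\theta|^\alpha)$ are therefore $O(|\theta|^{\kappa-j})$. Here $\kappa=2-2\alpha$ in general, and $\kappa=4-2\alpha$ if the Hessian of $\Psi$ vanishes at $0$.

Insert a smooth cutoff at the origin in $G(x)=(2\pi)^{-d}\int e^{i\theta\cdot x}\psi^{-1}d\theta$. The term $1/(\sigma|\theta|^\alpha)$ yields $\Gc(x)$ up to a rapidly decaying error. The rest is $O(|x|^{-d-\kappa})$ when $\kappa>0$. This proves (i).

For (ii), consider the unnormalized weights. By cubic symmetry, the quadratic part of $\Psi$ is
\[
\Big(k+k_0-\frac1{2d}\sum_{0<|x|<r}|x|^{2-d-\alpha}\Big)|\theta|^2,
\]
where $k_0$ depends only on $d$ and $\alpha$. The sum diverges as $r\to\infty$. So for large $r$ some $k>0$ cancels this coefficient, exactly as in \cite{FJ}, and then $\kappa=4-2\alpha>0$.

In (iii), $p$ is a mixture of the laws of the simple random walk at positive times. The $j$th derivatives of $\psi/(\sigma|\theta|^\alpha)-1$ are $O(|\theta|^{2-j})$, with $\sigma=(2d)^{-\alpha/2}$. The same Fourier argument, applied to $\psi$ and to $1/\psi$, gives \eqref{H1} and \eqref{H2} with $\kappa=2-\alpha$.
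\end{proof}

\begin{proof}[Proof of Lemma \ref{profile}]
The substitution $r=\tau|y|$ gives
\begin{equation}\label{nu}
\nu(y)=\frac{2\Gamma(1+\frac d2)}{\Gamma(\frac{d+\alpha}2)\Gamma(\beta)}\int_0^{1\wedge(R/|y|)}\tau^{d+\alpha-1}(1-\tau^2)^{-\alpha/2}d\tau .
\end{equation}
For $|y|\le R$ this is a Beta integral, equal to $1$. Expanding the integrand at $\tau=1$ gives the claims about $1-\nu$.

For $|x|=R-s$ with $s\le R/2$, and $|x|<r<R$, we have
\[
\Gc_r(x)=\frac{\Gamma(\frac d2)R^{\alpha-d}}{\sigma2^\alpha\pi^{d/2}\Gamma(\frac\alpha2)^2}\cdot\frac2\alpha\Big(\frac{2(r-|x|)}R\Big)^{\alpha/2}e^{O(s/R)} .
\]
Integration against $mdr^{d-1}dr$ gives $u(x)=bR^{-\beta}s^{1+\alpha/2}e^{O(s/R)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{potential}]
Let $\overline\Gc(y)$ be the average of $\Gc$ over the unit cube $I_y$ centered at $y$. By symmetry of the cube, $\overline\Gc-\Gc=O(|y|^{\alpha-d-2})$. So $G-\overline\Gc$ is summable by \eqref{H2}. Let $c_*$ be its sum. Since $\nu(R\,\cdot)$ is a fixed uniformly continuous function,
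\[
(G-\overline\Gc)*\bar\nu=c_*\nu+o(1)\quad\text{uniformly on }\Z^d.
\]
Next,
\[
\Gc*\nu(x)-\overline\Gc*\bar\nu(x)=\sum_y\int_{I_y}\big(\Gc(x-y')-\overline\Gc(x-y)\big)\big(\nu(y')-\bar\nu(y)\big)\,dy' .
\]
By \eqref{nu}, the oscillation of $\nu$ on $I_y$ is at most $CR^{-\beta}\jp{t(y)}^{-\alpha/2}$. Using \eqref{count} and summing over dyadic $\varrho\ge1$, we bound the right side by
\[
CR^{-\beta}\sum_y\jp{x-y}^{\alpha-d-1}\jp{t(y)}^{-\alpha/2}\le CR^{-\beta}\sum_\varrho\varrho^{-\beta}\le CR^{-\beta}.
\]
Finally, $n(G-\Gc)=O(R^{-\kappa})$ on $\{|x|\ge\eps R\}$ for each fixed $\eps>0$. This proves the expansion of $v$ on that set. It also gives $v\ge c_\eps R^\alpha$ for $\eps R\le|x|\le R/2$.

For $|x|\le\eps R$ we have $nG(x)\ge c\eps^{\alpha-d}R^\alpha$, while $G*\bar\nu\le CR^\alpha$. Choosing $\eps$ small finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{transfer}]
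Let $r=\rho\jp\tau$. We measure errors in units of $\jp\tau^\vartheta r^{-\alpha}$. On $x+B_{r/2}$ we have $|D^2f|\le C\jp\tau^\vartheta r^{-2}$; in the spherical case this uses $|D^2t(x)|\le C/(R+|x|)$. By symmetry of $p$, the jumps with $|y|\le\eps r$ contribute $O(\eps^{2-\alpha})$, for $\eps\le1/2$.

Fix $\vartheta'\in(\vartheta,\alpha)$ and put $r'=\rho\jp{t(x+y)/\rho}$. The definition of order gives
\[
|f(x+y)-f(x)|\le C\jp\tau^\vartheta\big((1+|y|/r)^{\vartheta'}+\log_+(r/r')\big).
\]
By \eqref{count}, the jumps with $|y|\ge r/\eps$ contribute $O(\eps^{\alpha-\vartheta'})$. For the same reason, those with $|y|\ge\eps r$ and $r'\le\eps'r$ contribute at most $C_\eps\eps'\log(e/\eps')$. On the remaining jumps the increment of $f$ is $O_{\eps,\eps'}(\jp\tau^\vartheta)$. Taking $\eps=\eps'=1/2$ proves the first bound in (i). The same splitting at $|y|=\rho\jp{x/\rho}/2$, with no logarithmic term, proves the second.

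For (ii), let $e=\nabla t(x)$. The same three regions can be discarded from the principal value integral
\[
a\int_{\R^d}\big(F(\tau+e\cdot y/\rho)-F(\tau)\big)|y|^{-d-\alpha}dy=\sigma\rho^{-\alpha}\Lc F(\tau).
\]
On what remains, \eqref{H1} applies and $t(x+y)=t(x)+e\cdot y+o(r)$. There $\jp\tau^{-\vartheta}f$ is Lipschitz with constant $C_{\eps'}/r$. So the lattice sum is a Riemann sum of mesh $1/r\to0$ for this integral, with a uniform error. Let $\eps'\to0$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{barriers}]
We recall two classical facts about the symmetric stable process on the line \cite{Ray,BBC}.

First, started at $\tau<0$, it exits $(-\infty,0)$ at $|\tau|V$, where $V$ has density $\pi^{-1}\sin(\frac{\pi\alpha}2)\,y^{-\alpha/2}(1+y)^{-1}$. Differentiating $\E V^\lambda=\sin(\frac{\pi\alpha}2)/\sin(\pi(\frac\alpha2-\lambda))$ at $\lambda=0$ gives $\E\log V=\pi\cot(\frac{\pi\alpha}2)$. Hence
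\[
F_0(\tau)=-\log|\tau|-\pi\cot(\tfrac{\pi\alpha}2)\one_{\tau<0}
\]
is the harmonic extension of $-\log\tau$ to $(-\infty,0)$, and $\Lc F_0=0$ there.

Second, the functions $|\tau|^\vartheta\one_{\tau<0}$ are harmonic on $(-\infty,0)$ for $\vartheta=-\beta$ and for $\vartheta=\alpha/2$. The value of $\Lc(|\tau|^\vartheta\one_{\tau<0})$ at $\tau=-1$ is strictly convex in $\vartheta$, so it is negative between these two exponents. By scaling, it equals $-c_\vartheta|\tau|^{\vartheta-\alpha}$ on $(-\infty,0)$ for such $\vartheta$, with $c_\vartheta>0$.

Let $F_1,F_2,F_3,F_4$ be the convolutions of
\[
F_0,\qquad\one_{\tau<0},\qquad|\tau|^{-\beta}\one_{\tau<0},\qquad|\tau|^\vartheta\one_{\tau<0}
\]
with a smooth probability density supported in $[2,3]$. Convolution commutes with $\Lc$, so (a), (c) and (d) follow.

For (b), note that $F_2(t/\rho)$ takes its maximal value $1$ at every $x$ with $t(x)\le\rho$. It vanishes on a ball of radius $\rho+|t(x)|$ lying within distance $C(\rho+|t(x)|)$ of $x$. The bound now follows from \eqref{H1}.
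\end{proof}

\end{document}
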